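\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{maintheorem}{Theorem}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\lmix}{\ell_c^{(\mathrm{mix})}}
\newcommand{\lcav}{\ell_c^{(\mathrm{cavity})}}

\begin{document}
\title{A short proof of the mixing length bound for spin plaquette models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The square and triangular plaquette models are two dimensional spin systems with glassy behaviour at low temperature. Chleboun, Faggionato, Martinelli and Toninelli proved that their strong mixing length is $O(\beta e^\beta)$, and that at every positive temperature they have a unique Gibbs measure, with exponentially decaying correlations. We give a short, self-contained proof that treats the two models together. It rests on the fact that a cycle of the high temperature expansion is determined by one row and one column.
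\end{abstract}
\maketitle

\section{Introduction}

In the dynamical facilitation picture of the glass transition, a cold liquid relaxes only in the vicinity of rare mobile regions (see \cite{BB} for a review). Plaquette models show how such a mechanism can arise from an ordinary short range Hamiltonian. The basic examples are the \emph{square plaquette model} (SPM) \cite{G} and the \emph{triangular plaquette model} (TPM) \cite{NM}. Both have highly degenerate ground states, so it is not obvious on what scale they forget their boundary conditions, or that they do so at all.

Uniqueness of the Gibbs measure for the SPM is due to Fern\'andez and Slawny \cite{FS}. The main theorem of Chleboun, Faggionato, Martinelli and Toninelli \cite[Theorem 1]{CFMT} states that both models satisfy a finite size condition for strong mixing on a scale $O(\beta e^\beta)$, where $\beta$ is the inverse temperature. More recently, Bartholdi, Hartarsky and Mitrofanov \cite{BHM} proved uniqueness for the TPM in every dimension, by estimating a cycle generating function and the relaxation time. Related estimates appear in \cite{SCCW} for Haah's code and in \cite{YLPK} for parity check models without local redundancies. We know of no proof of the bound $O(\beta e^\beta)$ on the mixing length other than the original one.

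That proof separates two boundary sites by a screening set. The set is a chain of squares or triangles, glued together by a lemma on partially free boundary conditions. A sum over the cycles of each square or triangle is then bounded. For the SPM this uses the economic decompositions of \cite{FS}. For the TPM it uses a basis of Pascal triangles, a description of their shadows, and an exponential moment computation for random parities.

Our proof of \cite[Theorem 1]{CFMT} needs none of these constructions, because of two observations.
\begin{enumerate}
\item In both models a non-empty cycle meets every \emph{cross}, that is, the union of the $k$-th row and the $k$-th column. This is seen by looking at the plaquette of the cycle closest to the centre of the cross. The sum over cycles is then bounded by the binomial theorem.
\item The two boundary sites need not be separated. A single square or triangle touching a plaquette makes the partition function insensitive to the sign of that plaquette. The covariance to be estimated is, up to a factor, a difference of two ratios of partition functions, and both are close to one.
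\end{enumerate}
The same insensitivity gives uniqueness and decay of correlations directly, without the theory of finite size conditions.

Several ideas are borrowed. The high temperature expansion on squares and triangles comes from \cite{FS,CFMT}. Averaging by convexity over sets that cover each plaquette at most twice comes from the treatment of the TPM in \cite{CFMT}. Up to a lattice symmetry, the sets $\Gamma(j)$ used there are our crosses in the triangle. Looking at an extremal plaquette is a standard device, also used in the appendix of \cite{CFMT}.

\section{Notation and Models}

\subsection{Notation}
Let $[n]=\{1,\dots,n\}$ and $Q_n=[n]^2$, and let $d$ be the $\ell_1$-distance on $\bbZ^2$. Put $\Omega_\Lambda=\{-1,1\}^\Lambda$ and $\Omega=\Omega_{\bbZ^2}$. For a configuration $\sigma$ and a finite set $V$, we write $\sigma_V$ for the restriction to $V$ and $[\sigma]_V=\prod_{x\in V}\sigma_x$. Flipping the spin at $x$ gives $\sigma^x$, and flipping those at $x$ and $y$ gives $\sigma^{xy}$. The support of a function $f$ on $\Omega$ is denoted by $S_f$.

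\subsection{Finite volume Gibbs measures}
The \emph{plaquettes} are the translates of
\[
B_*=\{0,1\}^2\quad\text{(SPM)},\qquad B_*=\{(0,0),(0,1),(1,1)\}\quad\text{(TPM)}.
\]
In both models a plaquette has diameter $2$, and a site belongs to at most four plaquettes. The formal Hamiltonian is $H(\sigma)=-\frac12\sum_B[\sigma]_B$, and $\|H\|=|B_*|/2\le2$.

Fix $\beta>0$. For a finite set $\Lambda$, let $\cB(\Lambda)$ be the set of plaquettes meeting $\Lambda$. The Gibbs measure with boundary condition $\tau\in\Omega$ is
\[
\mu_\Lambda^\tau(\sigma)=\frac1{Z_\Lambda^\tau}\exp\Bigl(\frac\beta2\sum_{B\in\cB(\Lambda)}[\sigma]_B\Bigr),\qquad \sigma=\tau\text{ outside }\Lambda,
\]
where $Z^\tau_\Lambda$ is the normalising constant. Its covariance is written $\cov_\Lambda^\tau$. An infinite volume Gibbs measure is a probability measure on $\Omega$ whose conditional laws in finite volumes are the $\mu_\Lambda^\tau$ (the DLR equations). At least one exists, by compactness.

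A boundary condition acts only by attaching signs to plaquettes. For $J\in\{-1,1\}^{\cB(\Lambda)}$ define
\[
Z_\Lambda(J)=\sum_{\sigma\in\Omega_\Lambda}\exp\Bigl(\frac\beta2\sum_{B\in\cB(\Lambda)}J_B[\sigma]_{B\cap\Lambda}\Bigr).
\]
Then $Z_\Lambda^\tau=Z_\Lambda(J)$ with $J_B=[\tau]_{B\setminus\Lambda}$.

\section{Main result}

We recall the length scale introduced in \cite{CFMT}. Let
\[
h_x(\sigma)=\exp\Bigl(\frac\beta2\sum_{B\ni x}\bigl([\sigma^x]_B-[\sigma]_B\bigr)\Bigr),\qquad
\varphi(\ell)=\sup_{\substack{x,y\notin Q_\ell\\ d(x,y)\ge\ell/4}}\ \sup_\tau\,\bigl|\cov_{Q_\ell}^\tau(h_x,h_y)\bigr|.
\]

\begin{definition}
Let $\varepsilon_0>0$ be a constant independent of $\beta$. The strong mixing scale $\lmix$ is the least positive integer $\ell$ such that
\begin{equation}\label{eq:SM}
e^{4\beta\|H\|}\,\ell\,\varphi(\ell)\le\varepsilon_0 .
\end{equation}
\end{definition}

\begin{remark}
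The name comes from a general criterion of Martinelli \cite{M}, in the form quoted in \cite[Proposition 3.4]{CFMT}. For suitable constants $\varepsilon_0,c_0>0$, condition \eqref{eq:SM} implies
\[
|\cov_\Lambda^\tau(f,g)|\le e^{c_0(\beta+1)}\|f\|_\infty\|g\|_\infty|S_f||S_g|\,e^{-d(S_f,S_g)/\ell}
\]
for all $f,g,\tau$ and every finite union $\Lambda$ of squares $Q_\ell+\ell z$, $z\in\bbZ^2$. Our proof does not use this criterion, and it works for any $\varepsilon_0>0$.
\end{remark}

\begin{maintheorem}\label{thm:main}
The following holds for both the SPM and the TPM.
\begin{enumerate}
\item[(i)] $\lmix$ is finite for every $\beta>0$, and $\lmix=O(\beta e^\beta)$ as $\beta\to\infty$.
\item[(ii)] For every $\beta>0$ there is a unique infinite volume Gibbs measure $\mu^\beta$, and $\mu^\beta(\sigma_0)=0$. If $f,g$ have finite supports at distance $r\ge1$, then
\[
|\mu^\beta(fg)-\mu^\beta(f)\mu^\beta(g)|\le C\|f\|_\infty\|g\|_\infty|S_f|\,r^3\exp\bigl(-re^{-\beta}/4\bigr),
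\]
where $C$ is a numerical constant.
\end{enumerate}
\end{maintheorem}

\section{Proof of Theorem \ref{thm:main}}

For $n\ge1$, an \emph{$n$-block} is a translate of
\[
T_n=[n]^2\quad\text{(SPM)},\qquad T_n=\{(i,j):1\le j\le i\le n\}\quad\text{(TPM)}.
\]
Its diameter is $2n-2$. Put
\[
\delta_n=12\,n\exp(-ne^{-\beta}).
\]
Both parts of the theorem follow from one estimate.

\begin{proposition}\label{prop:sign}
Assume $\delta_n\le1$ and let $\Lambda$ be finite. Suppose that $J$ and $J'$ differ on at most $m$ plaquettes, each of which meets some $n$-block contained in $\Lambda$. Then
\[
e^{-m\delta_n}\le Z_\Lambda(J')/Z_\Lambda(J)\le e^{m\delta_n}.
\]
\end{proposition}

We first deduce the theorem, and then prove the proposition in Section \ref{sec:prop}.

\subsection{The mixing length}
Assume $\delta_n\le1$. Let $\ell=9n$ and $Q=Q_\ell$, and let $w=(1,\ell)$ be the upper left corner of $Q$.

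Every site $(i,j)\in Q$ at distance at least $n-1$ from $w$ lies in an $n$-block contained in $Q$. Indeed, the condition on the distance reads $j-\ell+n\le i$. Hence the point
\[
(i',j')=\bigl(\min\{i,n\},\ \max\{1,j-\ell+n\}\bigr)
\]
belongs to $T_n$. Since $i-i'$ and $j-j'$ lie in $[0,\ell-n]$, the block $T_n+(i-i',j-j')$ is as required.

Now let $x,y\notin Q$ with $d(x,y)\ge\ell/4>2n$. One of the two sites, say $x$, is at distance at least $n+1$ from $w$. So every plaquette of $\cB(Q)$ containing $x$ meets an $n$-block contained in $Q$. There are at most four such plaquettes, and flipping the boundary spin at $x$ changes only their signs. Proposition \ref{prop:sign} gives
\begin{equation}\label{eq:ratio}
e^{-4\delta_n}\le Z_Q^{\tau^x}/Z_Q^\tau\le e^{4\delta_n}\qquad\text{for all }\tau\in\Omega .
\end{equation}

Fix $\tau$. Multiplying the Boltzmann weight of $\sigma$ in $Q$ by $h_x(\sigma)$ gives $c_x$ times the weight of $\sigma^x$, where
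\[
c_x=\exp\Bigl(-\beta\sum_{B\ni x,\ B\cap Q=\emptyset}[\tau]_B\Bigr).
\]
The same holds for $y$, and no plaquette contains both $x$ and $y$. Therefore
\[
\mu_Q^\tau(h_x)=c_x\frac{Z_Q^{\tau^x}}{Z_Q^\tau},\qquad
\mu_Q^\tau(h_y)=c_y\frac{Z_Q^{\tau^y}}{Z_Q^\tau},\qquad
\mu_Q^\tau(h_xh_y)=c_xc_y\frac{Z_Q^{\tau^{xy}}}{Z_Q^\tau},
\]
and so
\[
\cov_Q^\tau(h_x,h_y)=c_x\,\mu_Q^\tau(h_y)\left(\frac{Z_Q^{\tau^{xy}}}{Z_Q^{\tau^y}}-\frac{Z_Q^{\tau^x}}{Z_Q^\tau}\right).
\]
Both $c_x$ and $h_y$ are at most $e^{4\beta}$. Applying \eqref{eq:ratio} to $\tau^y$ and to $\tau$, we get $\varphi(\ell)\le2e^{8\beta}\sinh(4\delta_n)\le55\,e^{8\beta}\delta_n$. Thus
\[
e^{4\beta\|H\|}\,\ell\,\varphi(\ell)\le 5940\,n^2\exp\bigl(16\beta-ne^{-\beta}\bigr).
\]
The right hand side, which is larger than $\delta_n$, tends to zero as $n\to\infty$ with $\beta$ fixed. It also tends to zero as $\beta\to\infty$ with $n=\lceil19\beta e^\beta\rceil$. Hence $\lmix$ is always finite, and $\lmix\le9\lceil19\beta e^\beta\rceil$ for large $\beta$. This proves (i). \qed

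\subsection{The infinite volume Gibbs measure}
Let $V$ be finite and non-empty, and let $\Lambda$ be the union of all $n$-blocks at distance at most $2n$ from $V$. Then
\[
\{u:d(u,V)\le2n\}\subset\Lambda\subset\{u:d(u,V)<4n\}.
\]
At most $4|\Lambda|\le256n^2|V|$ plaquettes meet both $\Lambda$ and $\Lambda^c$. Each of them is at distance more than $2n-2$ from $V$, and hence meets an $n$-block contained in $\Lambda\setminus V$. For $\eta\in\Omega_V$ we have
\[
\mu_\Lambda^\tau(\sigma_V=\eta)=\exp\Bigl(\frac\beta2\sum_{B\subset V}[\eta]_B\Bigr)\,\frac{Z_{\Lambda\setminus V}^{\eta\otimes\tau}}{Z_\Lambda^\tau},
\]
where $\eta\otimes\tau$ equals $\eta$ on $V$ and $\tau$ elsewhere. Changing $\tau$ affects only the signs of the plaquettes just counted. If $\delta_n\le1$, then by Proposition \ref{prop:sign}, applied to the numerator and to the denominator, this probability changes by a factor at most $e^{\gamma_n}$, where $\gamma_n=512n^2|V|\delta_n$. Any two marginals on $V$ are thus within $1-e^{-\gamma_n}\le\gamma_n$ in total variation, so
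\begin{equation}\label{eq:weak}
|\mu_\Lambda^\tau(f)-\mu_\Lambda^{\tau'}(f)|\le2\gamma_n\|f\|_\infty\qquad\text{for all $\tau,\tau'$, if }S_f\subset V.
\end{equation}
When $\delta_n>1$ this bound is trivial.

\smallskip\noindent$\bullet$ \emph{Uniqueness.}
By \eqref{eq:weak} and the DLR equations, the averages of $f$ under two Gibbs measures differ by at most $2\gamma_n\|f\|_\infty$. This tends to zero as $n\to\infty$.

\smallskip\noindent$\bullet$ \emph{Decay of correlations.}
We may assume $r\ge4$. Take $V=S_f$ and $n=\lfloor r/4\rfloor$. Then $S_g\cap\Lambda=\emptyset$, so
\[
|\mu^\beta(fg)-\mu^\beta(f)\mu^\beta(g)|=\Bigl|\int g(\tau)\bigl(\mu_\Lambda^\tau(f)-\mu^\beta(f)\bigr)\,d\mu^\beta(\tau)\Bigr|\le2\gamma_n\|f\|_\infty\|g\|_\infty .
\]
Since $\gamma_n=6144\,|S_f|\,n^3\exp(-ne^{-\beta})$, this is the stated bound.

\smallskip\noindent$\bullet$ \emph{Magnetisation.}
Let $F=\{(i,j):j=0\}$ for the SPM, and $F=\{(i,j):i+j\not\equiv2\bmod 3\}$ for the TPM. Every plaquette has zero or two sites in $F$, so flipping the spins in $F$ maps Gibbs measures to Gibbs measures. By uniqueness it preserves $\mu^\beta$. As $F$ contains the origin, $\mu^\beta(\sigma_0)=0$. This proves (ii). \qed

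\subsection{Proof of Proposition \ref{prop:sign}}\label{sec:prop}
A \emph{cycle} is a set $\alpha\subset\cB(T_n)$ such that each site of $T_n$ lies in an even number of plaquettes of $\alpha$. Let $\cK$ be the set of cycles, including the empty one. It is closed under symmetric difference.

We identify the plaquette $B_*+z$ with its \emph{label} $z$. The plaquettes containing a site $v$ have labels $v-B_*$. So the labels of $\cB(T_n)$ form the square $\{0,\dots,n\}^2$ for the SPM, and the triangle $\{(i,j):0\le j\le i\le n\}$ for the TPM. For $0\le k\le n$ define the \emph{cross}
\[
X_k=\{(i,j)\in\cB(T_n):\ i=k\text{ or }j=k\}
\]
(see Figure \ref{fig:cross}). A cross has at most $2n+1$ labels, and a label lies in at most two crosses.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
\fill[lightgray] (1,4) rectangle (2,5);
\foreach \i in {0,...,6} {\foreach \j in {0,...,6} {\draw (\i,\j) circle (2pt);}}
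\foreach \i in {0,...,6} {\fill (\i,3) circle (4pt); \fill (3,\i) circle (4pt);}
\node[above] at (1,5) {$z$};
\node[above] at (2,5) {$v$};
\begin{scope}[shift={(9,0)}]
\fill[lightgray] (4,1)--(5,1)--(5,2)--cycle;
\foreach \i in {0,...,6} {\foreach \j in {0,...,\i} {\draw (\i,\j) circle (2pt);}}
\foreach \i in {0,...,3} {\fill (3,\i) circle (4pt); \fill (3+\i,3) circle (4pt);}
\node[right] at (5,1) {$z$};
\node[right] at (5,2) {$v$};
\end{scope}
\end{tikzpicture}
\caption{The labels of $\cB(T_6)$ and the cross $X_3$ (black) for the SPM (left) and the TPM (right). The corners of the grey cell are the labels of the plaquettes containing $v$.}
\label{fig:cross}
\end{figure}

\begin{lemma}\label{lem:cross}
For each $k$, the map $\alpha\mapsto\alpha\cap X_k$ is injective on $\cK$.
\end{lemma}

\begin{proof}
By taking symmetric differences, it suffices to show that a non-empty cycle $\alpha$ meets $X_k$. Suppose it does not, and let $z=(i,j)\in\alpha$ be a label closest to $(k,k)$. Then $i\ne k$ and $j\ne k$. Set
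\[
v=\bigl(i+\mathbf 1_{\{i<k\}},\ j+\mathbf 1_{\{j<k\}}\bigr)\in[n]^2 .
\]
The label $z$ is a corner of the unit square $v-\{0,1\}^2$, and the other three corners are strictly closer to $(k,k)$. Hence no label of $v-B_*$ other than $z$ belongs to $\alpha$.

We check that $v\in T_n$ and $v\in B_*+z$. For the SPM this is clear. For the TPM we have $j\le i$, which excludes $i<k<j$. So $v-z\ne(1,0)$, that is, $v-z\in B_*$. Moreover, either $v-z$ is $(0,0)$ or $(1,1)$, or else $j<k<i$ and $v=(i,j+1)$. In each case $v\in T_n$.

Thus the site $v\in T_n$ lies in exactly one plaquette of the cycle $\alpha$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:sum}
For $0<t<1$ we have $\sum_{\alpha\in\cK}t^{|\alpha|}\le\bigl(1+t^{(n+1)/2}\bigr)^{2n+1}$.
\end{lemma}

\begin{proof}
Put $s=t^{(n+1)/2}$. Since $2|\alpha|\ge\sum_k|\alpha\cap X_k|$, the inequality of arithmetic and geometric means gives
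\[
t^{|\alpha|}\le\prod_{k=0}^n s^{|\alpha\cap X_k|/(n+1)}\le\frac1{n+1}\sum_{k=0}^n s^{|\alpha\cap X_k|}.
\]
Now sum over $\alpha$. By Lemma \ref{lem:cross}, for each $k$,
\[
\sum_{\alpha\in\cK}s^{|\alpha\cap X_k|}\le\sum_{A\subset X_k}s^{|A|}\le(1+s)^{2n+1}.\qedhere
\]
\end{proof}

We can now prove the proposition. Take
\[
t=\tanh(\beta/2)=\frac{1-e^{-\beta}}{1+e^{-\beta}}\le\exp(-2e^{-\beta}).
\]
For $u=\pm1$ we have $e^{\beta u/2}=\cosh(\beta/2)(1+tu)$. Expand the product over plaquettes in $Z_{T_n}(J)$ and sum over the spins. Only the cycles survive:
\[
Z_{T_n}(J)=2^{|T_n|}\cosh(\beta/2)^{|\cB(T_n)|}\sum_{\alpha\in\cK}t^{|\alpha|}\prod_{B\in\alpha}J_B .
\]
The empty cycle contributes $1$ to the sum. Since $(2n+1)t^{(n+1)/2}\le\delta_n/4$ and $\delta_n\le1$, Lemma \ref{lem:sum} shows that the others contribute at most $e^{\delta_n/4}-1\le\delta_n/3$ in absolute value. Hence, for every $n$-block $T$ and any two choices of signs $I,I'$,
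\begin{equation}\label{eq:block}
\frac{Z_T(I')}{Z_T(I)}\le\frac{1+\delta_n/3}{1-\delta_n/3}\le1+\delta_n\le e^{\delta_n}.
\end{equation}

Finally, by changing one sign at a time, we may assume that $J$ and $J'$ differ on a single plaquette, which meets an $n$-block $T\subset\Lambda$. Summing first over the spins in $T$ gives
\[
Z_\Lambda(J)=\sum_{\eta\in\Omega_{\Lambda\setminus T}}W(\eta)\,Z_T(J^\eta),\qquad J_B^\eta=J_B\,[\eta]_{B\cap(\Lambda\setminus T)},
\]
where $W(\eta)>0$ is the Boltzmann weight of the plaquettes in $\cB(\Lambda)\setminus\cB(T)$. This weight is the same for $J$ and $J'$. Applying \eqref{eq:block} to each term yields $Z_\Lambda(J')\le e^{\delta_n}Z_\Lambda(J)$, and the other inequality follows by symmetry. \qed

\begin{remark}
Estimate \eqref{eq:weak} also bounds the cavity length $\lcav$ of \cite[Definition 3.8]{CFMT}. Let $V$ be a square of side $\ell$ and take $n=\ell$. Then $\Lambda$ lies in the concentric square of side $10\ell$. By the DLR equations, the boundary condition on that square changes the marginal on $V$ by $O(\ell^5\exp(-\ell e^{-\beta}))$ in total variation. For large $\beta$ this is below $1/10$ for all $\ell\ge6\beta e^\beta$, so $\lcav=O(\beta e^\beta)$. This bound is stated in \cite[Theorem 2]{CFMT}, although the comparison $\lcav=O(\beta\lmix)$ used there yields it only with an extra factor $\beta$.
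\end{remark}

\end{document}
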